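\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand\cC{{\mathcal C}}
\newcommand\cG{{\mathcal G}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\cS{{\mathcal S}}
\newcommand\cU{{\mathcal U}}
\def\eps{\varepsilon}
\def\tm{\tau_{\min}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newenvironment{proof}{\noindent {\bf Proof.}}{\hfill $\Box$\par\medskip}

\title{Young towers for Sina\u{\i}\ billiards with horns,\\ without homogeneity strips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a direct and self-contained proof of Bruin's theorem that the billiard flow on a
finite horizon table with horns is a suspension over a Young tower with exponential tails,
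and that Torricelli trumpets of parameter $\beta$ give a height function with tail
$Ct^{-\beta}$. Grazing and head-on collisions are treated by one argument, and the base of
the tower is defined by an explicit condition on itineraries.
\end{abstract}

\section{Introduction}

The limit laws of a suspension flow over a Young tower \cite{Y98} are largely decided by the
tail of its height function. Bruin \cite{B} found billiards for which this tail has order
$t^{-\beta}$, with $\beta>0$ arbitrary. They arise from a Sina\u{\i}\ billiard when some
scatterers are replaced by {\em horns}: unbounded surfaces of revolution, which the particle
climbs and then leaves again. To build the tower, \cite{B} adapts the general theorem of
Chernov \cite{Cher} and the soft billiard estimates of B\'alint \& T\'oth \cite{BT}. This takes
homogeneity strips at grazing collisions, a spiralling family of further strips at head-on
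collisions, two metrics, and a growth estimate for a high iterate of the billiard map. Mixing
is inferred by analogy with hard scatterers.

Here we prove the theorem directly, ergodicity included. The proof uses none of these
devices, and it relies on no earlier theorem about billiards or towers.

The table $\cQ$ is a compact flat surface, for instance a torus or a rectangle with
reflecting sides. The standing assumptions are as follows.
\begin{itemize}
\item The interior of $\cQ$ contains disjoint closed discs $H_1,\dots,H_N$ of radii $r_i$.
Each is either a scatterer, where the particle reflects elastically, or the base of a horn.
On a horn the particle follows a geodesic, and it crosses the rim with unchanged speed and
angle.
\item The horizon is finite: no open segment longer than $\tau_{\max}$ avoids all discs.
\item The horns satisfy condition (H) of Section~\ref{sec:cond}. This covers the horns
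treated in \cite{B}.
\end{itemize}
The table has a finite cover by a torus, and a tower for the cover is also a tower for $\cQ$.
So we take $\cQ$ to be a torus and draw the discs as a periodic array in the plane. Let
$\tm>0$ be the least distance between two of them. Let $T:M\to M$ be the billiard map on
outgoing collisions, $\mu$ its smooth invariant probability, and $h(x)$ the time the flow
takes from $x$ to $Tx$. The {\em Torricelli trumpet} with parameter $\beta>0$ is the horn with
radius $z^{-\beta}$ at height $z\ge z_0$.

\begin{theorem}\label{thm:main}
The billiard flow is a suspension flow, with height function $h$, over an aperiodic Young
tower with exponential tails. Every Torricelli trumpet satisfies {\rm (H)}. If the horns are
Torricelli trumpets, $\beta$ is their least parameter, and $N_\beta$ of them have this
parameter, then
$$
\mu(h>t)\sim \frac{N_\beta K_\beta^{\beta}}{r_1+\dots+r_N}\ t^{-\beta},
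\qquad K_\beta=\frac2\beta\int_0^{\pi/2}(\cos\alpha)^{\frac1\beta-1}\,d\alpha .
$$
\end{theorem}

The proof rests on three observations.

First, in terms of direction and impact parameter (the coordinates of kinetic theory, see
\cite{MS}), $T$ is a product of two shears. Grazing and head-on collisions are then both just
zeros of one function $q$ of one variable. Orbits are recovered from their itineraries by a
contraction, as in the anti-integrable limit of Aubry \& Abramovici \cite{AA}.

Second, the reciprocal of the expansion has bounded variation along unstable curves, although
its logarithm does not. So the growth lemma can be replaced by an inequality in the style of
Lasota \& Yorke \cite{LY} and Rychlik \cite{Ry}, for which no strips are needed. Its geometric
input is the usual one-step expansion argument, cf.\ \cite[Lemma 5.56]{CM}.

Third, the base of the tower can be defined so that the Markov property of the {\em first}
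return is a triviality about words. The definition is related to Pesin sets, to the
regeneration times of \cite{SZ} and to the freely concatenable words of Climenhaga \cite{Cl}.
First return towers for hyperbolic maps with singularities were obtained earlier by Chen, Wang
\& Zhang \cite{CWZ}, by coupling, with bounded distortion, absolute continuity and mixing as
hypotheses.

For ergodicity we combine Hopf's argument with an analytic version of Sina\u{\i}'s idea
\cite{S} that the boundary of an invariant set is too long to hide near the singularities.
The criterion for bounded variation used there is that of \cite{BBM}. Lipschitz regularity of
the invariant foliations on large sets, which we also need, was shown for hard scatterers in
\cite{BDL}.

Section~\ref{sec:map} constructs the tower. Section~\ref{sec:flow} contains the computations
on the horns.
\\[3mm]
{\bf Notation:} Constants $C$ depend only on the table, and constants $C_\eps$ also on $\eps$.
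We write $a\approx b$ if $a/b$ is bounded above and below by positive constants, and $a\sim b$
if $a/b\to1$.

\section{The billiard map}\label{sec:map}

\subsection{Conditions on the horns and on the tower}\label{sec:cond}

An oriented line with direction $\omega$ has {\em impact parameter}
$p=\langle Q-O,(-\sin\omega,\cos\omega)\rangle$ with respect to a disc with centre $O$ and
radius $r$; here $Q$ is any point of the line. If $|p|\le r$, the line meets the disc in a
chord of half-length $c=c(p)=\sqrt{r^2-p^2}$. The angle of reflection $\varphi$ satisfies
$c=r\cos\varphi$. In these coordinates
$$
M=\bigsqcup_{i=1}^N M_i,\qquad M_i=\R/2\pi\Z\times[-r_i,r_i],\qquad
d\mu=\frac{d\omega\,dp}{4\pi\sum_i r_i}.
$$
Angular momentum is conserved, so each obstacle acts on lines by
$(\omega,p)\mapsto(\omega+\Theta(p),p)$. By symmetry $\Theta(-p)=-\Theta(p) \bmod 2\pi$. A
scatterer has one {\em branch} $B=(-r,r)$. A horn has two, $(-r,0)$ and $(0,r)$. We require:

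\begin{itemize}
\item[(H)] On each branch $B$, the function $\Theta$ is $C^2$ with $\Theta'\neq0$, and
$q:=1/\Theta'$ tends to $0$ at both ends of $B$. Moreover, for some $\nu\ge1$,
$$
q\ge-\frac c2,\qquad |qq'|\le C,\qquad \int_B|q'|\,dp<\infty,\qquad
|q|\ge C^{-1}\dist(p,\partial B)^\nu .
$$
\end{itemize}
A scatterer has $\Theta=2\arccos(p/r)$ and $q=-c/2$, so it satisfies (H). In the notation of
\cite{B}, $q=-c/(2+\kappa)$, where $\kappa$ is the derivative of the rotation function. Thus
(H) follows from the properties of horns used there: $\sup\kappa<-2$,
$|\kappa'|\le C|2+\kappa|^3$, $\kappa$ is bounded near grazing and blows up like a power at
$\varphi=0$, and $(2+\kappa)/\cos\varphi$ is monotone on either side of $\varphi=0$. As in
\cite{B}, the pseudo-sphere is not covered.

Let $P$ be the inverse of $\Theta|_B$, extended to $\R$ by constants. Then $P'=q(P)$, and $P'$
is Lipschitz because $P''=qq'$. We will often use that $c+q\ge|q|$. Put
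$$
A=\max|q|,\qquad \lambda=\frac{2A}{\tm+2A}<1,\qquad \eta=\lambda^{1/(8\nu)}.
$$

A {\em flight} $e=(i,j,B)$ consists of one of the $N$ discs $H_i$, another disc $H_j$ of the
array within distance $\tau_{\max}$ of it, and a branch $B$ of $H_j$. There are finitely many
flights. If $O_j-O_i$ has length $l_e$ and direction $\omega_e$, put
$$
f_e(\omega)=l_e\sin(\omega-\omega_e),\qquad
J_e=(\omega_e-\tfrac\pi2,\omega_e+\tfrac\pi2)\subset\R .
$$
The {\em cell} $D_e\subset J_e\times[-r_i,r_i]$ consists of the rays leaving $H_i$ which first
meet $H_j$, with impact parameter in $B$. It is open in $M$, and on it
$T(\omega,p)=(\omega_1,p_1)$ with
\begin{equation}\label{eq:T}
p_1=p+f_e(\omega),\qquad \omega_1=\omega+\Theta(p_1).
\end{equation}
So $T$ preserves $\mu$, and it is injective by time reversal. The derivative $b=f_e'(\omega)$
is the distance between the projections of the two centres on the line. Hence
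\begin{equation}\label{eq:chord}
b\ge c(p)+\tm+c(p_1)\qquad\text{whenever $\omega\in J_e$ and the line meets both discs.}
\end{equation}

The complement $\cS$ of the cells lies in the finitely many {\em singular curves}
$\{p+f_e(\omega)=y\}$, $y\in\partial B$. Let $d(x)=\dist(x,\cS)$. Then
$\mu(d<\eps)\le C\eps$. Changing $\omega$ by less than $d(x)$ keeps $x$ in its cell, so
\eqref{eq:chord} gives
\begin{equation}\label{eq:d}
\dist(p_1,\partial B)\ge\tm\, d(x).
\end{equation}
Almost every point is {\em regular}, i.e., has a two-sided orbit avoiding $\cS$.

Take a tangent vector of slope $u=dp/d\omega\in[-c(p),\infty)$, and put $U=u+b$, $q=q(p_1)$.
Then $q+U\ge\tm+|q|$ by \eqref{eq:chord}. By \eqref{eq:T}, the contraction factor
$g=d\omega/d\omega_1$ and the new slope $u_1$ are
\begin{equation}\label{eq:g}
g=\frac q{q+U},\quad u_1=\frac{qU}{q+U}=q-qg,\qquad\text{so}\quad
|g|\le\lambda,\quad -c(p_1)\le u_1\le A .
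\end{equation}
For two such vectors over the same cell,
$u_1-\tilde u_1=g\tilde g(U-\tilde U)+(1-g)(1-\tilde g)(q-\tilde q)$. Put
$\Delta=|\omega-\tilde\omega|+|\Theta(p_1)-\Theta(\tilde p_1)|$. As $P'$ is Lipschitz,
\begin{equation}\label{eq:two}
|u_1-\tilde u_1|\le\lambda^2|u-\tilde u|+C\Delta,\qquad
|g-\tilde g|\le C(|u-\tilde u|+\Delta).
\end{equation}

We measure length along curves by $\omega$, so the unstable Jacobian is
$J^uT=1/|g|$.\footnote{Euclidean length differs by the factor $\sqrt{1+u^2}$. The slope $u$
obeys the same estimates as $g$, so the choice does not affect (Y1)--(Y5).} A compact set
$\Lambda\subset M$ with a return time $\sigma$ is the base of a {\em Young tower} if the
following version of the axioms of \cite{Y98} holds.
\begin{itemize}
\item[(Y1)] There are two $C^1$-continuous families of disjoint arcs, $\gamma^u$ and
$\gamma^s$. Each $\gamma^u$ meets each $\gamma^s$ once, at an angle bounded away from $0$, and
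$\Lambda$ is the set of intersection points. Each $\Lambda\cap\gamma^u$ has positive length.
A union of sets $\Lambda\cap\gamma^s$ is called an {\em $s$-subset}, and {\em $u$-subsets} are
defined likewise.
\item[(Y2)] Up to zero length in every $\gamma^u$, the set $\Lambda$ is a disjoint union of
$s$-subsets $\Lambda_i$ on which $\sigma$ is constant, finitely many for each value of
$\sigma$. Each $T^\sigma\Lambda_i$ is a $u$-subset,
$T^\sigma\gamma^s(x)\subset\gamma^s(T^\sigma x)$ and
$T^{-\sigma}\gamma^u(T^\sigma x)\subset\gamma^u(x)$.
\item[(Y3)] The arcs $T^n\gamma^s$ and $T^{-n}\gamma^u$ shrink at a uniform exponential rate.
\item[(Y4)] On $\Lambda_i\cap\gamma^u$, $\log J^uT^\sigma(x)$ is a uniformly Lipschitz
function of $T^\sigma x$.
\item[(Y5)] The holonomy $x\mapsto x'$ along the $\gamma^s$ between two sets
$\Lambda\cap\gamma^u$ is absolutely continuous with Jacobian
$\prod_{k\ge0}J^uT(T^kx)/J^uT(T^kx')$, and the factors tend to $1$ at a uniform exponential
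rate.
\end{itemize}
The tower has {\em exponential tails} if the length of $\gamma^u\cap\{\sigma>n\}$ decays
exponentially in $n$. It is {\em aperiodic} if the values of $\sigma$ have greatest common
divisor $1$.

\subsection{Coding of orbits}\label{sec:code}

A regular orbit $T^nx=(\omega_n,p_n)\in D_{e_n}$, with $\omega_n\in J_{e_n}$, determines
integers $k_n$ by $\omega_{n+1}=\omega_n+\Theta(p_{n+1})+2\pi k_n$. The {\em letters}
$s_n=(e_n,k_n)$ form its {\em itinerary}. Those with $n<0$ are the {\em past} of $x$, the others
its {\em future}. Writing $P_{s_n}(t)=P(t-2\pi k_n)$, with $P$ taken from the branch of $e_n$,
we have $p_{n+1}=P_{s_n}(\omega_{n+1}-\omega_n)$ and
\begin{equation}\label{eq:E}
f_{e_n}(\omega_n)+P_{s_{n-1}}(\omega_n-\omega_{n-1})-P_{s_n}(\omega_{n+1}-\omega_n)=0,
\qquad \omega_n\in J_{e_n}.
\end{equation}
These equations make sense for every {\em chain}, i.e., every sequence of letters in which
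each flight starts at a translate of the disc where the previous one ends. A solution is an
orbit with the given letters as soon as $(\omega_n,p_n)\in D_{e_n}$ for each $n$.

\begin{lemma}\label{lem:code}
For every chain $s$, the system \eqref{eq:E} has a unique solution. We write
$\pi(s)=(\omega_0,p_0)$. If two chains agree on $[-\ell,\ell]$, then
\begin{equation}\label{eq:pi}
|\pi(s)-\pi(s')|\le C\lambda^\ell .
\end{equation}
The equations with $n<0$, and those with $n>0$, also have a unique solution for each given
$\omega_0=t$. These {\em half-line solutions} are $C^1$ in $t$, and $|d\omega_n/dt|$ shrinks by
a factor $\lambda$ or less with each step away from $n=0$.
\end{lemma}

\begin{proof}
Fix $\omega_{n\pm1}\in\R$ and call the left side of \eqref{eq:E} $E(\omega_n)$. Since
$l_e>r_i+r_j$, it is negative at the left end of $J_{e_n}$ and positive at the right end. At a
zero of $E$, the line $(\omega_n,p_n)$ meets both discs. So by \eqref{eq:chord},
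$$
E'=b+q(p_n)+q(p_{n+1})\ge\tm+|q(p_n)|+|q(p_{n+1})|
$$
there. Hence the zero is unique. It is a function $\Phi_n(\omega_{n-1},\omega_{n+1})$ with
uniformly Lipschitz partial derivatives $q(p_n)/E'$ and $q(p_{n+1})/E'$, whose absolute values
sum to at most $\lambda$. Thus $(\omega_n)\mapsto(\Phi_n)$ is a $C^1$ contraction of
$\ell^\infty$, on the line and on both half-lines. This gives existence, uniqueness and
smoothness.

A difference $\delta_n$ of two solutions, or a derivative in $t$, satisfies
$|\delta_n|\le\lambda\max(|\delta_{n-1}|,|\delta_{n+1}|)$. Iterating this gives \eqref{eq:pi}.
On the right half-line, $|\delta_{n+1}|>\lambda|\delta_n|$ would force exponential growth from
$n+1$ onwards, contradicting boundedness. The left half-line is symmetric.
\end{proof}

\subsection{Distortion control}\label{sec:dist}

Let $X_\eps$ be the set of regular $x$ with $d(T^nx)\ge\eps\eta^{|n|}$ for all $n\in\Z$. It is
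compact, and each letter $s_n$ is locally constant on it. By invariance of $\mu$,
\begin{equation}\label{eq:X}
\mu(M\setminus X_\eps)\le C\eps .
\end{equation}

\begin{lemma}\label{lem:leaves}
There are $a_0>a_1>0$ such that the following holds for all $\eps>0$ and $x,y\in X_\eps$. The
half-line solutions with the letters of $x$ and $|t-\omega(x)|\le a_0\eps$ are backward,
respectively forward, orbits. Their starting points form $C^1$ graphs $W^u(x)$ and $W^s(x)$,
which $T^{-n}$ and $T^n$ respectively contract by $C\lambda^n$. If $|x-y|\le a_1\eps$, then
$W^u(x)$ and $W^s(y)$ cross once, at an angle bounded away from $0$. The crossing point $[x,y]$
has the past of $x$ and the future of $y$, lies in $X_{\eps/2}$, and satisfies
$|[x,y]-x|\le C|x-y|$.
\end{lemma}

\begin{proof}
On the right half-line put $p_0=p_1-f_{e_0}(t)$. For small $a_0$ this lies in $(-r_i,r_i)$, by
\eqref{eq:d} at $T^{-1}x$. By Lemma~\ref{lem:code}, both solutions stay within
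$Ca_0\eps\lambda^{|n|}\le\frac12\eps\eta^{|n|}$ of $T^nx$. So they remain in the correct cells
and are orbits. With $\xi_n=d\omega_n/dt$, the slopes of $W^u$ and $W^s$ are bounded and
satisfy
$$
q(p_0)(1-\xi_{-1})\ge-c(p_0)\qquad\text{and}\qquad q(p_1)(\xi_1-1)-b\le-c(p_0)-\tm
$$
respectively. Since $c$ is uniformly continuous, the slopes of $W^u(x)$ exceed those of
$W^s(y)$ by $\tm/2$ if $a_0$ is small. The rest follows for $a_1$ small compared with $a_0$.
\end{proof}

From now on $g$ denotes the factor \eqref{eq:g} along the curves $W^u$ and their preimages.
For $x,x'\in X_\eps$ we have
\begin{align}
|g(T^kx)|&\ge C_\eps^{-1}\lambda^{|k|/8}&&\text{for }k\in\Z,\label{eq:a}\\
|g(T^{-k}z)-g(T^{-k}x)|&\le C\lambda^k|z-x|&&\text{for }k\ge1,\ z\in W^u(x),\label{eq:b}\\
|g(T^kx')-g(T^kx)|&\le C\lambda^k&&\text{for $k\ge0$, if $x,x'$ have the same future.}
\label{eq:c}
\end{align}
Indeed, \eqref{eq:a} follows from \eqref{eq:d}, \eqref{eq:g}, (H) and the choice of $\eta$.
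The other two follow by iterating \eqref{eq:two}, in which $\Delta\le C\lambda^k|z-x|$ at time
$-k$, respectively $\Delta\le C\lambda^k$ at time $k$.

\begin{lemma}\label{lem:hol}
Let $x,x'\in X_\eps$ have the same future, and let $y\in W^u(x)$ and $y'\in W^u(x')$ be regular
points with the same future. Then, uniformly for fixed $\eps$,
$$
\frac{\omega(y')-\omega(x')}{\omega(y)-\omega(x)}\ \longrightarrow\
\prod_{k\ge0}\frac{g(T^kx')}{g(T^kx)}\qquad\text{as }y\to x .
$$
\end{lemma}

\begin{proof}
Put $G_m(x)=\prod_{k=0}^{m-1}g(T^kx)$. By \eqref{eq:a} and \eqref{eq:c}, the ratio
$G_m(x')/G_m(x)$ converges uniformly and is bounded by $C_\eps$. As $T^mx\in X_{\eps\eta^m}$,
for large $m$ the curve $W^u(T^mx)$ extends over a distance $\lambda^{m/2}$ on both sides of
$T^mx$. By \eqref{eq:a} and \eqref{eq:b}, the derivative of $T^{-m}$ on this arc is
$G_m(x)(1+O(C_\eps\lambda^{3m/8}))$. The same holds for $x'$.

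Take the largest $m$ with $|\omega(y)-\omega(x)|\le\frac12\lambda^{m/2}|G_m(x)|$. Then
$m\to\infty$ as $y\to x$, and $T^my$ lies on the arc. The maximality of $m$ and \eqref{eq:a}
show that $t=\omega(T^my)-\omega(T^mx)$ satisfies
$C_\eps^{-1}\lambda^{5m/8}\le|t|\le\frac23\lambda^{m/2}$. Equality of futures gives
$$
t':=\omega(T^my')-\omega(T^mx')=t+O(\lambda^m)\sim t .
$$
Now $y$ shares the letters $s_n$, $n<m$, with $x$. Hence $y'$ shares them with $x'$, and
$T^my'$ lies on the arc for $x'$. So the ratio in question is asymptotic to
$t'G_m(x')/(tG_m(x))$.
\end{proof}

The lemma also holds with past and future exchanged. Indeed, along $W^s$ the quantity
$-dp_{n+1}/d\omega_n$ obeys the recursion \eqref{eq:g} in decreasing $n$, so the same proof
applies.

A {\em rectangle} is a compact set $R\subset X_\eps$ of diameter at most $a_1\eps$ which is
closed under $[\cdot,\cdot]$.

\begin{prop}\label{prop:rect}
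Let $R\subset X_\eps$ be a rectangle and $o\in R$. Then $z\mapsto([o,z],[z,o])$ is a
bi-Lipschitz map from $R$ onto $(R\cap W^u(o))\times(R\cap W^s(o))$, with constant $C_\eps$. In
particular, it takes $\mu|_R$ to the product of the length measures, up to a density between
$C_\eps^{-1}$ and $C_\eps$.
\end{prop}

\begin{proof}
The map and its inverse $(y,x)\mapsto[x,y]$ are given by brackets, so it is enough to show that
the bracket is Lipschitz on $R\times R$. Apply Lemma~\ref{lem:hol} to the base points $y$,
$[x,y]$ and the moving points $[y,\tilde y]$, $[x,\tilde y]$. It gives
$$
|[x,\tilde y]-[x,y]|\le C_\eps|[y,\tilde y]-y|\le C_\eps|\tilde y-y|
$$
for $\tilde y$ near $y$, and the bound is trivial for other $\tilde y$. The reversed lemma
deals with the first variable.
\end{proof}

\subsection{Ergodicity}\label{sec:erg}

\begin{prop}\label{prop:erg}
The system $(T^m,\mu)$ is ergodic for every $m\ge1$.
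\end{prop}

\begin{proof}
Let $\chi$ be any bounded $T^m$-invariant function.

{\em Step 1: $\chi$ has bounded variation.} There is $a_2>0$ such that every compact
$Y\subset X_\eps$ of diameter at most $a_2\eps$ lies in a rectangle, namely
$R=[Y,Y]\subset X_{\eps/2}$. On $R$, the forward Birkhoff average of a continuous function
depends only on the future, and the backward average only on the past. The two agree a.e., so
they are a.e.\ constant on $R$ by Proposition~\ref{prop:rect} and Fubini's theorem. Such
averages approximate $\chi$ in $L^1$, so $\chi$ is a.e.\ constant on $Y$. By \eqref{eq:X},
$$
\iint_{|x-y|<a_2\eps}|\chi(x)-\chi(y)|\,dx\,dy\le C\|\chi\|_\infty\eps^3 .
$$
For a mollifier $\zeta$ at scale $a_2\eps$ we have $|\nabla\zeta|\le C\eps^{-3}$ and
$\nabla(\zeta*\chi)(x)=\int\nabla\zeta(x-y)(\chi(y)-\chi(x))\,dy$. So these gradients are
bounded in $L^1$ as $\eps\to0$. Therefore $\xi=(-\partial_p\chi,\partial_\omega\chi)$ is a
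finite, divergence-free vector measure on the interior of $M$. Write $\xi=v|\xi|$ with $|v|=1$.

On any smooth curve $\{F=0\}$, the field $v$ is $|\xi|$-a.e.\ tangent to the curve. To see
this, test $\operatorname{div}\xi=0$ against $\phi\,\eps\arctan(F/\eps)$, where $\phi$ is a
test function. Letting $\eps\to0$ gives $\int_{F=0}\phi\,\nabla F\cdot d\xi=0$.

{\em Step 2: $\chi$ is constant on each $M_i$.} Let $\cC$ be the cone of vectors which are
vertical or have slope $\ge-c(p)$, and put
$$
I(\chi)=\int_{\{v\in\cC\}}|v_\omega|\,d|\xi|<\infty .
$$
The singular curves have slope $-b<-c(p)$, so $\cS$ does not contribute to this integral. On
each cell, $T$ is an area preserving diffeomorphism, so $DT$ carries the measure $\xi$ of
$\chi\circ T$ to that of $\chi$. By \eqref{eq:g}, $I(\chi)\ge\lambda^{-1}I(\chi\circ T)$.
Iterating $m$ times gives $I(\chi)=0$, and likewise $I(\chi\circ T^{-1})=0$. Since $DT$ maps
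nonzero vectors of $\cC$ to non-vertical vectors of $\cC$, it follows that $v\notin\cC$ holds
$|\xi|$-a.e.

The time reversal $\iota(\omega,p)=(\omega-\Theta(p)+\pi,-p)$ conjugates $T$ to $T^{-1}$, so the
same conclusion holds for $\chi\circ\iota$. It is an area preserving diffeomorphism off the
circles $\{p=0\}$ of the horns. It takes a slope $-U<-c$ to the slope $qU/(q+U)\ge-c$, so it
maps the complement of $\cC$ into $\cC$. Hence $\xi=0$ off these circles. On them $v$ would be
horizontal, and thus in $\cC$. So $\xi=0$ everywhere.

{\em Step 3: the constants agree.} Give each disc of the array the value of $\chi$ on its
$M_i$. By Step 2 for $\chi\circ T$, all discs visible from a given disc have the same value.
Take a point $Q$ outside the discs and on no common tangent of two discs, and rotate a line
about $Q$. Whenever the first disc ahead of $Q$ changes, the first disc behind $Q$ does not,
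and it sees both the old and the new one. So all discs visible from $Q$ have the same value.
Nearby points see a common disc, and the complement of the discs is connected. Hence $\chi$ is
constant.
\end{proof}

\subsection{The tower and its tails}\label{sec:tower}

An {\em unstable curve} is a graph over an $\omega$-interval whose slope lies in $[-c(p),A]$ and
is $K$-Lipschitz. By \eqref{eq:g} and \eqref{eq:two}, $T$ maps an unstable curve inside a cell
to an unstable curve, provided that $K$ is so large that $\lambda^3K+C\le K$. A {\em family}
$\cG$ is a countable collection of unstable curves over intervals of length at most $\delta$,
each carrying a density $\psi\ge0$, extended by $0$ to $\R$. We regard $\cG$ as a measure on
$M$, of total mass $|\cG|$, and put $V(\cG)=\sum\Var\psi$. Note that
$|\cG|\le\delta V(\cG)$.

\begin{lemma}\label{lem:LY}
There are $\delta>0$ and $\vartheta\in(\eta,1)$ such that the image of any family $\cG$, cut at
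the singularities and subdivided, is a family $T\cG$, and
$$
V(T^n\cG)\le\vartheta^nV(\cG)+C|\cG|\le CV(\cG),\qquad \cG(d<\eps)\le C\eps V(\cG).
$$
\end{lemma}

\begin{proof}
Let $K_0-1$ be the number of singular curves, and fix $\eps_0>0$ with
$\lambda+2K_0\eps_0<1$. Consider a small neighbourhood $\cU$ of a point $x_0\in M$. Only the
singular curves through $x_0$ meet $\cU$. By \eqref{eq:chord}, their defining functions
$p+f_e(\omega)$ increase along unstable curves in $\cU$ at rate $u+b\ge\tm/2$.

A ray in $\cU$ first meets either a disc tangent to the ray $x_0$, or the first disc $H_j$ which
$x_0$ enters. In the former case $p_1$ is close to $\partial B$, so $|g|<\eps_0$. The same is
true if $H_j$ is a horn which $x_0$ enters head-on. Otherwise the remaining rays are those
which miss every tangent disc in front of $H_j$. By monotonicity, they form a single arc of any
unstable curve in $\cU$.

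By compactness, we can choose $\delta$ so that the $\delta$-neighbourhood of each curve of a
family lies in one such $\cU$. On each curve, the set $\{d<\eps\}$ then has length at most
$C\eps$, which proves the last inequality. Moreover $\cS$ cuts the curve into at most $K_0$
intervals $I$, and $|g|<\eps_0$ on all but one of them. On each $I$ the function $p_1$ is
monotone, with range of length at most $C\delta$. So for small $\delta$,
$$
\Var_Ig\le C\Big(\delta+\int_{p_1(I)}|q'|\,dp\Big)<\eps_0 .
$$
The image density is $\psi|g|1_I$, monotonically reparametrized, and
$$
\Var(\psi|g|1_I)\le\big(\sup\nolimits_I|g|+\Var_Ig\big)\Var\psi .
$$
The total variation is thus multiplied by at most $\lambda+2K_0\eps_0$.

Finally, cut each image curve, with density $\psi_1$, along a grid $t+\delta\Z$. For a.e.\ $t$
this adds $2\sum_k\psi_1(t+k\delta)$ to the variation, and the mean of this over $t$ is
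$\frac2\delta\int\psi_1$. A suitable $t$ for each curve gives
$V(T\cG)\le(\lambda+2K_0\eps_0)V(\cG)+\frac2\delta|\cG|$. Now iterate.
\end{proof}

We can now define the base. The {\em window} $(k,\ell)$ of a chain is the word
$s_{k-\ell}\dots s_{k+\ell}$. It is {\em safe} if every chain $s'$ which has this word on
$[-\ell,\ell]$ satisfies $\pi(s')\in D_{e_k}$ and $d(\pi(s'))\ge\eta^\ell$. If $(k,\ell)$ is
safe, then so is $(k,\ell+1)$. For the itinerary of a regular point $x$, \eqref{eq:pi} gives
\begin{equation}\label{eq:unsafe}
(k,\ell)\text{ unsafe}\quad\Longrightarrow\quad d(T^kx)< C\eta^\ell .
\end{equation}
Fix a large integer $L$. Call a time $n$ {\em good} for a chain if
$$
\text{the window }\ (k,\,L+|k-n|)\ \text{ is safe for every }k\in\Z .
$$
A chain for which $0$ is good is the itinerary of a point of $X_{\eta^L}$. Let $G$ be the
compact set of these points. It splits into finitely many compact sets $G_w$ according to the
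central word $w=s_{-L}\dots s_L$.

\begin{lemma}\label{lem:splice}
Let $n$ be good for two chains $s,s'$ which agree on $[n-L,n+L]$. Let $s''$ equal $s$ up to time
$n+L$ and $s'$ from time $n-L$ on. Then the good times of $s''$ are the good times $\le n$ of
$s$ together with the good times $\ge n$ of $s'$.
\end{lemma}

\begin{proof}
Each window $(k,L+|k-n|)$ lies in $(-\infty,n+L]$ or in $[n-L,\infty)$, so $n$ is good for
$s''$. Let $m<n$. If $k\le\frac{m+n}2$, the window $(k,L+|k-m|)$ ends by time $n+L$, so it is
the same for $s$ and $s''$. If $k\ge\frac{m+n}2$, it contains $(k,L+|k-n|)$, so it is safe for
both. Times $m>n$ are symmetric.
\end{proof}

By \eqref{eq:pi}, $G_w$ has diameter at most $C\lambda^L$, which is less than $a_1\eta^L$ for
large $L$. So Lemma~\ref{lem:splice} shows that each $G_w$ is a rectangle.

\begin{lemma}\label{lem:tail}
If $L$ is large, then $\mu(\text{no time in $[1,n]$ is good})$ decays exponentially in $n$.
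\end{lemma}

\begin{proof}
Consider windows $(k_i,\ell_i)$ with $\ell_i\ge2$ for which the intervals
$[k_i-3\ell_i,k_i+3\ell_i]$ are disjoint. We claim that
\begin{equation}\label{eq:prod}
\mu(\text{all }(k_i,\ell_i)\text{ are unsafe})\le C\prod_i\big(C\vartheta^{\ell_i}\big).
\end{equation}
By invariance we may assume that the windows lie in positive time. The measure $\mu$ is an
average of uniform measures on circles $\{p=\text{const}\}$. These are families with $V\le C$,
and on almost all of them a.e.\ point is regular. Let $\cG$ be the family which has evolved
from such a circle at time $k-\ell$, where $(k,\ell)$ is one of the windows. The word in this
window is constant on each curve of $T^{2\ell+2}\cG$. Keep only the subfamily $\cG'$ on which it
is unsafe. By Lemma~\ref{lem:LY} and \eqref{eq:unsafe},
$$
V(\cG')\le CV(\cG),\qquad |\cG'|\le(T^\ell\cG)(d<C\eta^\ell)\le C\eta^\ell V(\cG).
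$$
Hence $V(T^j\cG')\le C\vartheta^\ell V(\cG)$ for all $j\ge\ell$. The next window starts at least
$\ell$ steps later, so we can repeat the argument there. This proves \eqref{eq:prod}.

A time which is not good lies in an unsafe window with $\ell\ge L$. Suppose that this applies to
all of $1,\dots,n$. Vitali's covering lemma then selects unsafe windows as in \eqref{eq:prod},
each meeting $[1,n]$, with $\sum_i(18\ell_i+1)\ge n$ and so $\sum_i\ell_i\ge n/19$. For each
$\ell$ there are at most $n+2\ell$ possible centres $k$. Summing \eqref{eq:prod} over all
selections bounds the measure in question by
$$
C\vartheta^{n/38}\prod_{\ell\ge L}\big(1+C\vartheta^{\ell/2}\big)^{n+2\ell}.
$$
The constants do not depend on $L$, so this decays exponentially if $L$ is large.
\end{proof}

In particular $\mu(G)>0$. Fix a rectangle $\Lambda=G_w$ of positive measure, and let $\sigma$ be
the first return time to $\Lambda$.

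\begin{theorem}\label{thm:tower}
The pair $(\Lambda,\sigma)$ defines an aperiodic Young tower with exponential tails, and this
tower is isomorphic to $(M,T,\mu)$.
\end{theorem}

\begin{proof}
{\em The axioms.} For $x\in\Lambda$, let $\gamma^u(x)$ be the shortest arc of $W^u(x)$
containing $\Lambda\cap W^u(x)$, and define $\gamma^s(x)$ likewise. In $\Lambda$, and in any
other $G_{w'}$, membership of an $s$-subset depends only on the future, and membership of a
$u$-subset only on the past. Arcs with different pasts, or different futures, are disjoint.
They vary continuously in $C^1$ by Lemma~\ref{lem:code} and \eqref{eq:two}. So (Y1) and (Y3)
follow from Lemma~\ref{lem:leaves} and Proposition~\ref{prop:rect}.

Partition $\{\sigma<\infty\}$ into sets $\Lambda_i$ according to $\sigma$ and the word
$s_0\dots s_{\sigma+L}$. For given $\sigma$ there are finitely many such words, by compactness.
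Lemma~\ref{lem:splice} at time $0$ shows that $\Lambda_i$ is an $s$-subset. At time $\sigma$ it
shows that $T^\sigma\Lambda_i$ is a $u$-subset. The arcs $T^\sigma\gamma^s(x)$ and
$T^{-\sigma}\gamma^u(T^\sigma x)$ consist of half-line solutions and have their endpoints in
$\Lambda$, which gives the two inclusions in (Y2). By Proposition~\ref{prop:rect}, the length of
$\gamma^u\cap\{\sigma>n\}$ is comparable to $\mu(\Lambda\cap\{\sigma>n\})$, which tends to $0$.
This proves (Y2).

Axiom (Y4) follows from \eqref{eq:a} and \eqref{eq:b}, applied at $T^\sigma x$. The holonomy is
bi-Lipschitz by Proposition~\ref{prop:rect}, and Lemma~\ref{lem:hol} gives its derivative.
Together with \eqref{eq:a} and \eqref{eq:c}, this is (Y5).

{\em The tails.} For a.e.\ $x\in\Lambda$, let $0=n_0<n_1<\dots$ be its good times from $0$ on.
Let $Z\subset\Lambda$ be a set of positive measure obtained by prescribing $n_1,\dots,n_j$ and
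the letters $s_0,\dots,s_{n_j+L}$. By Lemma~\ref{lem:splice}, $T^{n_j}Z$ is a $u$-subset of some
$G_{w'}$. Also, every event concerning later good times and their central words is an
$s$-subset $E$ of $G_{w'}$. Proposition~\ref{prop:rect} and invariance give
$$
\mu(T^{-n_j}E\mid Z)\approx\mu(E\mid G_{w'}),
$$
uniformly in $j$, $Z$ and $E$. There are only finitely many $w'$, so this has two consequences.
\begin{itemize}
\item By Lemma~\ref{lem:tail}, $n_{j+1}-n_j$ has uniformly exponential tails given $Z$. Hence
$\int_\Lambda e^{\alpha n_j}\,d\mu\le K_1^j$ for some $\alpha>0$ and $K_1>1$.
\item By ergodicity there are $j_0$ and $a>0$ such that, given $Z$, one of the next $j_0$ good
times is a visit to $\Lambda$ with probability at least $a$.
\end{itemize}
Therefore
$\mu(\Lambda\cap\{\sigma>n\})\le K_1^je^{-\alpha n}+(1-a)^{\lfloor j/j_0\rfloor}$ for all $j$.
For $j=\lfloor\alpha n/(2\log K_1)\rfloor$ this is exponentially small.

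Finally, $\sigma$ is a first return time and $T$ is ergodic. So $(x,\ell)\mapsto T^\ell x$ is an
isomorphism from the tower $\{(x,\ell):x\in\Lambda,\ 0\le\ell<\sigma(x)\}$ to $(M,T,\mu)$. If
some $m>1$ divided all values of $\sigma$, then $\ell\bmod m$ would be a nonconstant
$T^m$-invariant function, contrary to Proposition~\ref{prop:erg}.
\end{proof}

\section{The billiard flow}\label{sec:flow}

The flow is the suspension over $T$ with height $h(x)=\tau(x)+S(p_1)$. Here
$\tau\le\tau_{\max}$ is the flight time, and $S$ is the time spent on the next obstacle, which
is $0$ for a scatterer. So Theorem~\ref{thm:tower} proves the first claim of
Theorem~\ref{thm:main}. It remains to compute $\Theta$ and $S$ for the trumpets.

\subsection{Geodesics on a horn}

A horn with profile $z=z(\rho)$, $0<\rho\le r$, has metric $m(\rho)^2d\rho^2+\rho^2d\theta^2$,
where $m=\sqrt{1+z'^2}$. A unit speed geodesic entering with impact parameter $p>0$ satisfies
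$\rho^2\dot\theta=-p$ and $m^2\dot\rho^2=1-p^2/\rho^2$. It turns back at $\rho=p$. Substituting
$\rho=p\sec\alpha$ gives $|d\theta|=m\,|d\alpha|$ and $dt=p\,m\sec^2\alpha\,|d\alpha|$. A
straight line is the case $m=1$, and the deflection is the excess rotation over that case. With
$\alpha_p=\arccos(p/r)$ we obtain
\begin{equation}\label{eq:horn}
\Theta(p)=-2\int_0^{\alpha_p}\big(m(p\sec\alpha)-1\big)\,d\alpha,\qquad
S(p)=2p\int_0^{\alpha_p}m(p\sec\alpha)\sec^2\alpha\,d\alpha .
\end{equation}
The function $\Theta$ is odd and $S$ is even.

\subsection{The case of Torricelli trumpets}

Here $m=\sqrt{1+\beta^{-2}\rho^{-2\gamma}}$ with $\gamma=1+1/\beta$. On $(0,r]$ we have $m>1$,
$-m'\approx\rho^{-\gamma-1}$ and $|m''|\le C\rho^{-\gamma-2}$. Since $d\alpha_p/dp=-1/c$,
differentiating \eqref{eq:horn} gives, for $0<p<r$,
\begin{align*}
\Theta'&=\frac{2(m(r)-1)}{c}-2\int_0^{\alpha_p}m'(p\sec\alpha)\sec\alpha\,d\alpha,\\
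\Theta''&=\frac{2(m(r)-1)p}{c^3}+\frac{2r\,m'(r)}{p\,c}
-2\int_0^{\alpha_p}m''(p\sec\alpha)\sec^2\alpha\,d\alpha .
\end{align*}
Both terms of $\Theta'$ are positive, and the second is comparable to
$p^{-\gamma-1}\int_0^{\alpha_p}\cos^\gamma\alpha\,d\alpha$. So
$\Theta'\approx c^{-1}p^{-\gamma-1}$, and similarly $|\Theta''|\le Cc^{-3}p^{-\gamma-2}$. Hence
$$
q\approx c\,p^{\gamma+1},\qquad |q'|=q^2|\Theta''|\le C/c .
$$
This gives (H) with $\nu=\gamma+1$.

The function $\rho^\gamma m(\rho)$ is bounded on $(0,r]$ and tends to $1/\beta$ as $\rho\to0$.
Since $\gamma-2>-1$, dominated convergence gives
$$
p^{1/\beta}S(p)=2\int_0^{\alpha_p}(p\sec\alpha)^\gamma m(p\sec\alpha)\,
(\cos\alpha)^{\gamma-2}\,d\alpha\ \longrightarrow\ K_\beta\qquad\text{as }p\downarrow0 .
$$
Away from $p=0$, the function $S$ is bounded. By invariance of $\mu$, the probability that the
next collision is with a given horn and has $|p_1|<\eps$ equals $\eps/\sum_ir_i$. As $\tau$ is
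bounded, a trumpet with parameter $\beta$ contributes
$(1+o(1))(K_\beta/t)^\beta/\sum_ir_i$ to $\mu(h>t)$. Summing over the trumpets completes the
proof of Theorem~\ref{thm:main}. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{AA} S.\ Aubry, G.\ Abramovici, {\em Chaotic trajectories in the standard map. The
concept of anti-integrability,} Physica D {\bf 43} (1990), 199--219.

\bibitem{BDL} V.\ Baladi, M.\ Demers, C.\ Liverani, {\em Exponential decay of correlations for
finite horizon Sinai billiard flows,} Invent.\ Math.\ {\bf 211} (2018), 39--177.

\bibitem{BT} P.\ B\'alint, I.\ P.\ T\'oth, {\em Correlation decay in certain soft billiards,}
Commun.\ Math.\ Phys.\ {\bf 243} (2003), 55--91.

\bibitem{BBM} J.\ Bourgain, H.\ Brezis, P.\ Mironescu, {\em Another look at Sobolev spaces,} in:
Optimal Control and Partial Differential Equations, IOS Press, 2001, 439--455.

\bibitem{B} H.\ Bruin, {\em On Sina\u{\i}\ billiards on flat surfaces with horns,}
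arXiv:2005.01823.

\bibitem{CWZ} J.\ Chen, F.\ Wang, H.-K.\ Zhang, {\em Markov partition and thermodynamic
formalism for hyperbolic systems with singularities,} arXiv:1709.00527.

\bibitem{Cher} N.\ Chernov, {\em Decay of correlations and dispersing billiards,} J.\ Stat.\
Phys.\ {\bf 94} (1999), 513--556.

\bibitem{CM} N.\ Chernov, R.\ Markarian, {\em Chaotic billiards,} Math.\ Surveys and Monographs
{\bf 127}, Amer.\ Math.\ Soc., 2006.

\bibitem{Cl} V.\ Climenhaga, {\em Specification and towers in shift spaces,} Commun.\ Math.\
Phys.\ {\bf 364} (2018), 441--504.

\bibitem{LY} A.\ Lasota, J.\ Yorke, {\em On the existence of invariant measures for piecewise
monotonic transformations,} Trans.\ Amer.\ Math.\ Soc.\ {\bf 186} (1973), 481--488.

\bibitem{MS} J.\ Marklof, A.\ Str\"ombergsson, {\em Kinetic transport in the two-dimensional
periodic Lorentz gas,} arXiv:0804.0566.

\bibitem{Ry} M.\ Rychlik, {\em Bounded variation and invariant measures,} Studia Math.\
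{\bf 76} (1983), 69--80.

\bibitem{S} Ya.\ G.\ Sina\u{\i}, {\em Dynamical systems with elastic reflections,} Russian
Math.\ Surveys {\bf 25} (1970), 137--189.

\bibitem{SZ} A.-S.\ Sznitman, M.\ Zerner, {\em A law of large numbers for random walks in random
environment,} Ann.\ Probab.\ {\bf 27} (1999), 1851--1869.

\bibitem{Y98} L.-S.\ Young, {\em Statistical properties of dynamical systems with some
hyperbolicity,} Ann.\ of Math.\ {\bf 147} (1998), 585--650.

\end{thebibliography}

\end{document}
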